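\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fL}{\mathfrak{L}}
\newcommand{\supp}{\operatorname{supp}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newenvironment{pf}[1][Proof]{\par\noindent{\em #1}: }{\hfill$\Box$\par\medskip}

\begin{document}
\title{\small{\bf THICK TENSOR IDEALS FOR SUPER YANGIANS}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The thick two-sided tensor ideals in the bounded derived category of finite
dimensional representations of the super Yangian $Y(gl(1|1))$ are classified.
The nonzero ones correspond to pairs of nonnegative integers, and the pair
attached to a complex is read off from the action of the odd currents.
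The prime and the completely prime ideals are listed. It is also proved that
$Y(gl(m|n))$ has infinitely many thick ideals for all $m,n\ge1$, and that for
$m,n\ge2$ the poset of these ideals contains the poset of all subsets of
$\C/\Z$.\\

\noindent{\bf Mathematics subject classifications (2020)}: 17B37, 17B10, 18G80\\
{\bf Running title}: Tensor ideals for super Yangians
\end{abstract}

\section{Introduction}

From a representation of a Hopf algebra one can produce others by tensoring on
either side with arbitrary representations, and by taking mapping cones and
direct summands. To describe what can be produced in this way is to classify the
thick tensor ideals of the derived category. This paper studies that problem for
the super Yangians $Y(gl(m|n))$. We solve it completely for $Y(gl(1|1))$. For all
$m,n\ge1$ we construct infinitely many ideals, and we show that continuous
parameters appear as soon as $m,n\ge2$.

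For symmetric tensor products the subject goes back to Hopkins \cite{Hopkins} and
Neeman \cite{Neeman}, and was put in its general form by Balmer \cite{Balmer}.
The closest earlier result to ours is due to Boe, Kujawa and Nakano \cite{BKN}.
They classified the thick ideals in the stable category of finite dimensional
weight modules of the Lie superalgebra $gl(m|n)$, by means of supports lying in
the odd part of a detecting subalgebra. For tensor products without a braiding, a
theory of prime ideals was developed by Nakano, Vashaw and Yakimov
\cite{NVY1,NVY2}; see also \cite{Rowe}. Its principal examples come from finite
dimensional Hopf algebras.

The super Yangians were introduced by Nazarov \cite{Nazarov}, and their finite
dimensional simple modules were classified by Zhang \cite{Zhang1,Zhang2}. Recent
work treats the irreducibility of tensor products \cite{FLZ} and the simple
modules in orthosymplectic types \cite{HL}. We know of no earlier classification
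of thick ideals for a super Yangian. The methods of \cite{BKN} do not apply
directly, since the category is not braided and lacks enough projectives.

Section 2 fixes the notation and constructs ideals for arbitrary $m,n\ge1$.
Section 3 proves the classification for $Y(gl(1|1))$, Theorem \ref{main}, and
determines the prime ideals. Section 4 is devoted to higher rank. We do not obtain
a full classification when $(m,n)\ne(1,1)$.

Three ideas are borrowed. Our homology functors are those of Duflo and Serganova
\cite{DS}, applied to higher modes of the odd currents. Lemma \ref{compare} adapts
the tensor nilpotence argument of \cite{Hopkins,Neeman}. In higher rank we use
Zhang's realization of the simple modules as subquotients of tensor products of
evaluation modules \cite{Zhang2}.

\section{Ideals Defined by Odd Currents}
\subsection{Definitions}

The ground field is $\C$, and $m,n\ge1$. Put $\bar i=0$ for $1\le i\le m$ and
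$\bar i=1$ for $m<i\le m+n$. All brackets are supercommutators. The super Yangian
$Y=Y(gl(m|n))$ is generated by the coefficients of series
$t_{ij}(u)=\delta_{ij}+\sum_{r\ge1}t_{ij}^{(r)}u^{-r}$ of parity $\bar i+\bar j$,
subject to
\[
(u-v)[t_{ij}(u),t_{kl}(v)]=(-1)^{\bar i\bar j+\bar i\bar k+\bar j\bar k}
\bigl(t_{kj}(u)t_{il}(v)-t_{kj}(v)t_{il}(u)\bigr).
\]
It is a Hopf superalgebra with
$\Delta t_{ij}(u)=\sum_k t_{ik}(u)\otimes t_{kj}(u)$. The elements
$E_{ij}=(-1)^{\bar i}t_{ij}^{(1)}$ are primitive and span $gl(m|n)$. A
$gl(m|n)$-module $W$ and a number $c\in\C$ give the evaluation module $W(c)$, on
which $t_{ij}(u)$ acts by $\delta_{ij}+(-1)^{\bar i}E_{ij}/(u-c)$.

Modules are $\Z_2$-graded, and are finite dimensional unless we say otherwise.
Morphisms are even. No semisimplicity over the Cartan subalgebra is assumed. Let
$\D$ be the bounded derived category of $Y$-modules. By an {\em ideal} we mean a
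full triangulated subcategory of $\D$ which is closed under direct summands, and
under tensoring with any object of $\D$ on either side. The ideal generated by $X$
is written $\langle X\rangle$. Evaluation and coevaluation make $X$ a direct
summand of $X\otimes X^*\otimes X$. Hence
\begin{equation}\label{rigid}
\langle X\rangle=\langle X\otimes X^*\rangle .
\end{equation}

We regard a bounded complex $X$ as the superspace $\bigoplus_i\Pi^iX^i$, where
$\Pi$ reverses parity. With the usual sign rule its differential $\delta$ is odd
and supercommutes with $Y$. If an odd element $\xi\in Y$ satisfies $\xi^2=0$ on
$X$, we put
\[
H_\xi(X)=\ker(\delta+\xi)/\operatorname{im}(\delta+\xi).
\]
This vanishes on exact complexes and turns mapping cones into long exact sequences.
Thus, when $\xi^2=0$ in $Y$, the objects killed by $H_\xi$ form a triangulated
subcategory of $\D$ closed under summands.

We shall often use the fact that a differential space with a finite filtration is
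acyclic if the associated graded space is. To {\em filter by an operator} means to
filter by the real parts of its generalized eigenvalues.

\subsection{The algebra $Y(gl(1|1))$}

Write $Y_1=Y(gl(1|1))$, and define series $d(u),h(u),e(u),f(u)$ by
\[
t_{11}=d,\qquad t_{12}=de,\qquad t_{21}=fd,\qquad t_{22}=dh+fde .
\]
By Gow's presentation \cite{Gow}, their coefficients generate $Y_1$, and the
defining relations are as follows. The series $h(u)$ is central,
$[d(u),d(v)]=[e(u),e(v)]=[f(u),f(v)]=0$, and
\begin{align*}
(u-v)[d(u),e(v)]&=d(u)\bigl(e(v)-e(u)\bigr),\\
(u-v)[d(u),f(v)]&=\bigl(f(u)-f(v)\bigr)d(u),\\
(u-v)[e(u),f(v)]&=h(v)-h(u).
\end{align*}
For $x\in\C[z]$ let $e[x]$ be the coefficient of $u^{-1}$ in $x(u)e(u)$, and define
$f[x]$ and $h[x]$ likewise. Put $\gamma=1-(u-z)^{-1}$. The coefficient of
$u^{-k-1}$ in $-\log\gamma$ is a monic polynomial of degree $k$ in $z$. So there is
a unique linear map $w\mapsto\nu[w]$ from $\C[z]$ to $Y_1$ with
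$\nu[-\log\gamma]=\log d(u)$. The next lemma is a routine consequence of the
presentation.

\begin{lemma}\label{lie}
As an algebra, $Y_1$ is the enveloping algebra of the Lie superalgebra
$\fL\cong gl(1|1)\otimes\C[z]$ spanned by the $\nu[w],h[w],e[x],f[y]$. The nonzero
brackets are
\[
[\nu[w],e[x]]=e[wx],\qquad [\nu[w],f[y]]=-f[wy],\qquad [e[x],f[y]]=h[xy].
\]
The coproduct of $Y_1$ satisfies
\begin{equation}\label{cop}
\Delta e=1\otimes e+e\otimes h,\qquad \Delta f=f\otimes1+h\otimes f,\qquad
\Delta h=h\otimes h,
\end{equation}
all series being taken at the same argument $u$.
\end{lemma}

\begin{pf}
The three displayed relations say that $d(u)^{-1}e[x]d(u)=e[\gamma x]$, that
$d(u)f[y]d(u)^{-1}=f[\gamma y]$, and that $[e[x],f[y]]=h[xy]$. On taking logarithms,
the first two become equivalent to the stated brackets with $\nu[w]$. This proves
the first assertion.

Since $e(u)^2=f(u)^2=0$, direct multiplication gives
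\[
\Delta t_{11}\,(1\otimes e+e\otimes h)=\Delta t_{12},\qquad
(f\otimes1+h\otimes f)\,\Delta t_{11}=\Delta t_{21}.
\]
This yields $\Delta e$ and $\Delta f$. It follows that
$(u-v)[\Delta e(u),\Delta f(v)]=h(v)\otimes h(v)-h(u)\otimes h(u)$, which yields
$\Delta h$.
\end{pf}

On a $Y_1$-module, the polynomials $x$ with $e[x]=f[x]=0$ form a subspace of finite
codimension in $\C[z]$. By the brackets with $\nu[w]$ it is an ideal. We call its
monic elements {\em admissible} for the module. A polynomial is admissible for a
bounded complex if it is admissible for each term. If $g$ is admissible, then
$h[x]=0$ for all multiples $x$ of $g$, so $g(u)h(u)$ acts as a polynomial in $u$.

On a simple module $L$, therefore, $h(u)$ acts by a rational function $\eta=P/Q$,
where $P$ and $Q$ are coprime monic polynomials of equal degree. It is the ratio of
the two components of the highest weight that occurs in \cite{Zhang1,Zhang2}.

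\begin{lemma}\label{simple}
If $Q$ divides $x$, then $e[x]$ and $f[x]$ act on $L$ by zero. Otherwise
$H_{e[x]}(L)=H_{f[x]}(L)=0$.
\end{lemma}

\begin{pf}
We have $h[xy]=0$ on $L$ for all $y$ exactly when $x\eta$ is a polynomial, that is,
when $Q\mid x$. If $Q\nmid x$, then $[e[x],f[y]]=1$ on $L$ for some $y$, so
$H_{e[x]}(L)=0$. The operators $e[x]$ with $Q\mid x$ generate a quotient of a
finite dimensional exterior algebra, so their common kernel is nonzero. Their span
is normalized by $\fL$, so this kernel is a submodule and equals $L$. The argument
for $f$ is the same.
\end{pf}

\subsection{Construction of ideals}

We return to arbitrary $m,n$. The series $t_{ij}(u)$ with $i,j\in\{m,m+1\}$ define
an algebra homomorphism $Y_1\to Y$. Through it we regard $e[x]$, $f[y]$ and $h(u)$
as acting on $Y$-modules. On an evaluation module $W(c)$ we have
\begin{equation}\label{eval}
e(u)=(u-c+E_{mm})^{-1}E_{m,m+1},\qquad e[x]=x(c-E_{mm})\,E_{m,m+1}.
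\end{equation}
Let $E$ denote either $0$ or, when $m,n\ge2$, the element $E_{1,m+n}$. In both cases
$E$ is odd and primitive, has square zero, and supercommutes with $Y_1$.

The map $Y_1\to Y$ respects the coproduct up to a filtration. Indeed, filter a
tensor product $X\otimes Z$ by the operator $(E_{mm}+E_{m+1,m+1})\otimes1$. For
$i,j\in\{m,m+1\}$, the terms $t_{ik}\otimes t_{kj}$ of $\Delta t_{ij}$ with
$k\notin\{m,m+1\}$ raise its eigenvalues. The other terms preserve them, as do
$\delta$ and $\Delta E$. We conclude that
\begin{equation}\label{gr}
Y_1\ \mbox{acts on}\ \operatorname{gr}(X\otimes Z)\ \mbox{through its own
coproduct.}
\end{equation}

The {\em type} of a nonzero rational function is the map $\C/\Z\to\Z$ which counts
its zeros minus its poles in each coset. By the eigenvalues of $h(u)$ on a module we
mean the functions $\eta$ attached to its composition factors over $Y_1$.

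\begin{lemma}\label{type}
Let $Z$ be a tensor product of evaluation modules of simple $gl(m|n)$-modules, or a
simple $Y$-module. Then all eigenvalues of $h(u)$ on $Z$ have the same type.
\end{lemma}

\begin{pf}
Evaluating $h(u)$ on the highest vector of a composition factor over $Y_1$, we see
that each eigenvalue on $W(c)$ has the form $(u-c-\mu_{m+1})/(u-c+\mu_m)$, where
$\mu$ is a weight of $W$. If $W$ is simple, its weights differ by integer vectors,
so the type is constant. By (\ref{gr}) and (\ref{cop}), eigenvalues multiply in
tensor products. This proves the first case.

By \cite[Theorems 2 and 4, and the proof of the latter]{Zhang2}, every simple
$Y$-module is a subquotient of such a tensor product, up to parity and a twist
$t_{ij}(u)\mapsto\varphi(u)t_{ij}(u)$ by a scalar series. These twists fix $h(u)$.
\end{pf}

For a set $\Omega$ of monic polynomials, define
\[
\N(E,\Omega)=\{X\in\D\mid H_{E+e[x]}(X)=0\ \mbox{for all}\ x\in\Omega\}.
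\]

\begin{theorem}\label{ideals}
The subcategory $\N(E,\Omega)$ is an ideal in each of the following cases.\\
1) $E=0$, and membership of $x$ in $\Omega$ depends only on the degree of $x$.\\
2) $m,n\ge2$, $E=E_{1,m+n}$, and membership of $x$ in $\Omega$ depends only on the
type of $x$.
\end{theorem}

\begin{pf}
Let $X\in\N(E,\Omega)$ and $x\in\Omega$. Since the simple modules generate $\D$ as a
triangulated category, it suffices to show that $\delta+E+e[x]$ is acyclic on
$Z\otimes X$ and on $X\otimes Z$ for $Z$ simple. By (\ref{gr}) we may let $e[x]$ act
through (\ref{cop}). Put $\zeta=E_{11}+\dots+E_{mm}$. Both $E$ and the coefficients
of $e(u)$ raise the eigenvalues of $\zeta$.

Filter $Z\otimes X$ by $\zeta\otimes1$. The graded differential is
$1\otimes(\delta+E+e[x])$, which is acyclic.

We turn to $X\otimes Z$. Suppose first that we are in case 2) and that the
eigenvalues of $h(u)$ on $Z$ have nonzero type. None of them equals $1$, so
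$H_{e[1]}(Z)=0$ by Lemma \ref{simple}. The group $SL_m\times SL_n$ acts on $Z$, and
conjugates $e[1]=E_{m,m+1}$ into $E$. Hence $H_E(Z)=0$. Filter $X\otimes Z$ by the
sum of the cohomological degree, $\zeta\otimes1$ and $1\otimes E_{mm}$. The graded
differential is $1\otimes E$, which is acyclic.

By Lemma \ref{type}, in the remaining situations either we are in case 1), or all
eigenvalues have type zero. Take a composition series of $Z$ over the algebra
generated by $Y_1$ and $E$. On a factor $L$ the kernel of $E$ is a nonzero
submodule, so $E=0$ and $L$ is simple over $Y_1$. Let $\eta=P/Q$ be its eigenvalue,
and let $x'$ be the polynomial part of $x\eta$. By (\ref{cop}), the differential on
$X\otimes L$ is
\[
(\delta+E+e[x'])\otimes1+1\otimes e[x].
\]
If $Q\nmid x$, the second factor is acyclic by Lemma \ref{simple}. If $Q\mid x$, then
$x'=x\eta$ is monic of the same degree as $x$, and in case 2) it has the same type.
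So $x'\in\Omega$ and the first factor is acyclic. The K\"unneth formula finishes the
proof.
\end{pf}

\section{Classification for $Y(gl(1|1))$}

Throughout this section $m=n=1$. For integers $k,l\ge0$, let $\I_{k,l}$ consist of
the objects $X$ such that
\begin{align*}
H_{e[x]}(X)&=0\quad\mbox{for all monic $x$ of degree less than $k$},\\
H_{f[y]}(X)&=0\quad\mbox{for all monic $y$ of degree less than $l$}.
\end{align*}
The first condition defines an ideal by Theorem \ref{ideals}. So does the second, by
the same proof with the two tensor factors interchanged. Thus $\I_{k,l}$ is an ideal.

\begin{theorem}\label{main}
The ideals $\I_{k,l}$, $k,l\ge0$, are nonzero and pairwise distinct, and every
nonzero ideal of $\D$ is one of them. We have $\I_{k,l}\subset\I_{k',l'}$ if and only
if $k\ge k'$ and $l\ge l'$.

In particular, a nonzero object $X$ generates $\I_{k,l}$, where $k$ and $l$ are the
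least degrees of monic polynomials $x$ and $y$ with $H_{e[x]}(X)\ne0$ and
$H_{f[y]}(X)\ne0$.
\end{theorem}

The proof plays two tensor products against each other. Besides the Yangian product
$\otimes$, Lemma \ref{lie} provides the symmetric tensor product of $\fL$-modules.
We write it as $\boxtimes$, and write $X^\vee$ for the corresponding dual. We use
$\boxtimes$ to reduce to an explicit family of modules, and then $\otimes$ to move
within that family.

\subsection{Comparison of supports}

Call a module, or a bounded complex, {\em principal} if every $h[w]$ acts nilpotently
on it. This property is preserved by $\boxtimes$, by $X\mapsto X^\vee$ and by mapping
cones. By Lemma \ref{simple}, all $e[x]$ and $f[y]$ vanish on a principal simple
module, so such a module $\chi$ has dimension one.

On $X\otimes\chi$ the series $e,f,h$ act as they do on $X$, while $d(u)$ acts as
$d(u)\otimes d(u)$. Therefore $X\otimes\chi=X\boxtimes\chi$. A principal complex is
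built by cones from shifts of such modules $\chi$, so
\begin{equation}\label{box}
X\boxtimes Z\in\langle X\rangle\qquad\mbox{for every principal complex $Z$.}
\end{equation}

Let $g$ be admissible for $X$. If $g\mid xy$, then $(e[x]+f[y])^2=h[xy]$ vanishes on
$X$. Define
\[
\supp_gX=\{(x,y)\in(\C[z]/g)^2\mid xy=0,\ H_{e[x]+f[y]}(X)\ne0\}.
\]
The last condition says that the rank of $\delta+e[x]+f[y]$ is less than half the
dimension of $X$. So the support is Zariski closed.

\begin{lemma}\label{compare}
Let $X$ and $X'$ be principal complexes, and let $g$ be admissible for both. If
$\supp_gX'\subset\supp_gX$, then $X'\in\langle X\rangle$.
\end{lemma}

\begin{pf}
1) Consider the span of the $e[x],f[x],h[x]$ with $g\mid x$, and of those $\nu[w]$
with $g\mid w$ that vanish on $X\oplus X'$. It is an ideal of finite codimension in
$\fL$. The quotient $\fb$ acts on $X$ and $X'$. Its even part $\fb_0$ is abelian, and
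its odd part is $\fb_1=(\C[z]/g)^2$.

We claim that the bounded derived category of finite dimensional $\fb$-modules
embeds fully faithfully in the derived category of all $\fb$-modules. Over the
polynomial ring $U(\fb_0)$, the injective hull of a locally finite module is locally
finite, by the Artin--Rees lemma. Since $U(\fb)$ is free of finite rank over
$U(\fb_0)$, coinduction embeds every locally finite $\fb$-module in a locally finite
injective one. So derived morphisms may be computed among locally finite modules.
Moreover, a surjection from a locally finite module onto a finite dimensional one is
already surjective on a finite dimensional submodule. The claim follows.

Consequently, for a bounded complex $Z$ of finite dimensional $\fb$-modules, the
derived morphisms $\C\to Z$ form the even part of $H^0$ of the Chevalley--Eilenberg
complex
\[
C(\fb,Z)=\Lambda(\fb_0^*)\otimes S(\fb_1^*)\otimes Z.
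\]

2) Let $J$ be the cone of the evaluation map $X^\vee\boxtimes X\to\C$, and let
$\phi:\C\to J$ be the inclusion. Let $M$ be the union of the complexes
\[
M_j=J^{\boxtimes j}\boxtimes X'\boxtimes X'^\vee,\qquad j\ge0,
\]
along the maps $\phi\boxtimes1$. Let $K\supset\C$ be a field, and let
$\xi\in\fb_1\otimes K$ satisfy $[\xi,\xi]=0$. We claim that $H_\xi(M\otimes K)=0$.

If $H_\xi(X\otimes K)\ne0$, evaluation is surjective on $H_\xi$, so $\phi$ induces
zero. By the K\"unneth formula, so do all the maps $M_j\to M_{j+1}$. If
$H_\xi(X\otimes K)=0$, then $H_\xi(X'\otimes K)=0$, because an inclusion of closed
sets persists over $K$ by the Nullstellensatz. Then every $H_\xi(M_j\otimes K)$
vanishes. The claim holds in both cases.

3) We show that $C(\fb,M)$ is acyclic. Let $\mathfrak c$ be the central subspace of
$\fb$ spanned by the $h[w]$. Then $\mathfrak s=\mathfrak c\oplus\fb_1$ is an ideal,
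and $\fb/\mathfrak s$ is even and abelian. Filtering by the exterior degree in
$(\fb/\mathfrak s)^*$ reduces us to $F=C(\mathfrak s,M)$. This is a free module over
the polynomial ring $R=S(\fb_1^*)$, and its differential is $R$-linear because
$\mathfrak c$ is central.

A prime ideal of $R$ with residue field $K$ gives a point $\xi\in\fb_1\otimes K$. We
have $F\otimes_RK=\Lambda(\mathfrak c^*)\otimes M\otimes K$. Its differential is the
sum of $\delta+\xi$, of contraction with $-\frac12[\xi,\xi]$, and of a term
$\sum_i\theta_i\otimes c_i$ formed from dual bases of $\mathfrak c^*$ and
$\mathfrak c$. If $[\xi,\xi]\ne0$, multiplication by a suitable element of
$\mathfrak c^*\otimes K$ is a contracting homotopy. If $[\xi,\xi]=0$, we filter by
the exterior degree and apply 2). So $F\otimes_RK$ is always acyclic.

Suppose that $F$ is not acyclic, and choose an ideal $I\subset R$ maximal subject to
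$H(F/IF)\ne0$. The module $R/I$ has a finite filtration with quotients
$R/\mathfrak p$ for primes $\mathfrak p\supset I$, so $I$ must be prime. For
$s\notin I$ the space $F/(I,s)F$ is acyclic, so $s$ acts bijectively on $H(F/IF)$.
Hence $H(F/IF)=H(F\otimes_RK)=0$, where $K$ is the residue field of $I$. This is a
contradiction.

4) The complex $C(\fb,M)$ is the union of the $C(\fb,M_j)$. By 1) and 3), the
coevaluation $\C\to M_0$ becomes zero in the derived category after passing to some
$M_j$. By adjunction, the morphism
\[
\phi^{\boxtimes j}\boxtimes1:\ X'\to J^{\boxtimes j}\boxtimes X'
\]
is zero, and it remains zero in $\D$. Thus $X'[1]$ is a direct summand of its cone.
That cone is an iterated extension of shifts of the complexes
$X^\vee\boxtimes X\boxtimes J^{\boxtimes i}\boxtimes X'$ with $i<j$. These lie in
$\langle X\rangle$ by (\ref{box}).
\end{pf}

For monic polynomials $p$ and $r$, let
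\[
S(p,r)=\Lambda\bigl(\C[z]/p\ \oplus\ \C[z]/r\bigr).
\]
We let $e[x]$ and $f[y]$ act as multiplication by $(x,0)$ and $(0,y)$, and $h[w]$ as
zero. We let $\nu[w]$ act as the derivation extending $(x,y)\mapsto(wx,-wy)$. This is
a principal module. Multiplication by a nonzero vector is acyclic on an exterior
algebra, so
\begin{equation}\label{suppS}
H_{e[x]+f[y]}(S(p,r))\ne0\quad\Longleftrightarrow\quad p\mid x\ \mbox{ and }\ r\mid y.
\end{equation}

\begin{lemma}\label{generate}
Every ideal is generated by the modules $S(p,r)$ which it contains.
\end{lemma}

\begin{pf}
It suffices to treat an ideal $\langle X\rangle$. A complex is the direct sum of its
generalized eigenspaces for the central series $h(u)$, so we may assume that there is
a single eigenvalue. As $h(u)$ is grouplike, $X\otimes X^*$ is then principal. By
(\ref{rigid}) we may assume that $X$ itself is principal.

Let $g_0$ be admissible for $X$, and put $g=g_0^2$. Take $(x,y)\in\supp_gX$, and set
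$p=\gcd(x,g_0)$ and $r=\gcd(y,g_0)$. Then $(x,y)\in\supp_gS(p,r)$. We claim that
\[
\supp_gS(p,r)\subset\supp_gX .
\]

The operator $e[x]+f[y]$ on $X$ depends only on the images of $x$ and $y$ in
$A=\C[z]/g_0$. Since $g_0^2\mid xy$, one of $x,y$ is zero in each local factor of
$A$. If $p\mid x'$ and $r\mid y'$, then $x'\in Ax$ and $y'\in Ay$. Working in one
local factor at a time, we see that $(x',y')$ lies in the closure of
\[
\{(vx,\,v^{-1}y)\mid v\in A^\times\}.
\]
Every unit of $A$ has the form $v=\exp w$. The operator $\exp\nu[w]$ on $X$ commutes
with $\delta$, and conjugates $e[x]+f[y]$ into $e[vx]+f[v^{-1}y]$. Therefore the rank
of $\delta+e[x']+f[y']$ is at most that of $\delta+e[x]+f[y]$. This proves the claim.

Since $g_0$ has finitely many monic divisors, $X$ has the same support as a finite
direct sum of modules $S(p,r)$. By Lemma \ref{compare} the two generate the same
ideal.
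\end{pf}

\subsection{Moving the roots}

So far the roots of $p$ and $r$ have mattered, as they would for the current
superalgebra $\fL$. The Yangian coproduct makes them irrelevant.

\begin{lemma}\label{move}
Let $\I$ be an ideal containing $S(p,r)$. Then $\I$ contains $S(p',r')$ whenever
$\deg p'\ge\deg p$ and $\deg r'\ge\deg r$.
\end{lemma}

\begin{pf}
If $p\mid p'$ and $r\mid r'$, this follows from Lemma \ref{compare} and
(\ref{suppS}). So it is enough to show that one root of $p$, or of $r$, can be moved
to any other point.

For $a\ne b$ let $K(a,b)$ be the module with an even basis vector $v_0$ and an odd
basis vector $v_1$, on which $h[w]=(b-a)w(b)$ and
\[
e[x]v_0=x(b)v_1,\qquad f[y]v_1=(b-a)y(b)v_0,\qquad \nu[w]v_1=w(b)v_1,
\]
while $e[x]v_1=f[y]v_0=\nu[w]v_0=0$. On it
\[
h(u)=\frac{u-a}{u-b},\qquad e(u)=\frac{e[1]}{u-b},\qquad f(u)=\frac{f[1]}{u-b}.
\]
Put $S=S(p,r)$, and consider
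\[
T=K(b,a)\otimes S\otimes K(a,b)\ \in\ \I .
\]
By (\ref{cop}), $h(u)=1$ on $T$, so $T$ is principal. Moreover
\[
e(u)=\frac{e'+e''}{u-b}+\frac{u-a}{u-b}\,e_S(u),\qquad
f(u)=\frac{f'+f''}{u-a}+\frac{u-b}{u-a}\,f_S(u).
\]
Here $e',f'$ and $e'',f''$ are the operators $e[1],f[1]$ on the two outer factors,
and the subscript $S$ refers to the middle one. Hence, for all $x$ and $y$, on $T$ we
have
\begin{equation}\label{T}
e[(z-b)x]=e_S[(z-a)x],\qquad f[(z-a)y]=f_S[(z-b)y].
\end{equation}

Suppose that $p(a)=0$, and put $p_1=(z-b)p/(z-a)$. Choose $g$ admissible for $T$ and
divisible by $(z-a)pp_1r$. Let $(x,y)\in\supp_gS(p_1,r)$, so that $p_1\mid x$,
$r\mid y$ and $g\mid xy$. There are two possibilities.

If $(z-a)r\mid y$, then $e[x]$ and $f[y]$ both vanish on $T$ by (\ref{T}). So
$(x,y)\in\supp_gT$.

Otherwise $y$ and $r$ vanish to the same order at $a$. Since $g\mid xy$, the order of
$x$ at $a$ is at least that of $p$. Together with $p_1\mid x$ this gives $p\mid x$.
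So $(x,y)\in\supp_gS$.

Thus $\supp_gS(p_1,r)\subset\supp_g(T\oplus S)$, and $S(p_1,r)\in\I$ by Lemma
\ref{compare}. The identities (\ref{T}) are symmetric under interchanging $e$ with
$f$ and $a$ with $b$. The same argument therefore moves a root of $r$ from $b$ to $a$.
\end{pf}

\begin{pf}[Proof of Theorem \ref{main}]
By (\ref{suppS}),
\begin{equation}\label{inI}
S(p,r)\in\I_{k,l}\quad\Longleftrightarrow\quad \deg p\ge k\ \mbox{ and }\ \deg r\ge l.
\end{equation}
So the $\I_{k,l}$ are nonzero and distinct, and the inclusions among them are as
stated.

Let $\I$ be a nonzero ideal. By Lemma \ref{generate} it contains some $S(p,r)$. Let
$k$ be the least value of $\deg p$, and $l$ the least value of $\deg r$, among all
such modules. By Lemma \ref{move}, $\I$ contains $S(z^k,z^s)$ and $S(z^s,z^l)$ for
some $s\ge k,l$. Take $g=z^{2s}$. If $g\mid xy$, then $z^s$ divides $x$ or $y$. Hence
\[
\supp_gS(z^k,z^l)\subset\supp_gS(z^k,z^s)\cup\supp_gS(z^s,z^l),
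\]
and $S(z^k,z^l)\in\I$ by Lemma \ref{compare}. By Lemma \ref{move} and (\ref{inI}),
the ideals $\I$ and $\I_{k,l}$ contain the same modules $S(p,r)$. They are equal by
Lemma \ref{generate}.

The last assertion follows, because $\langle X\rangle$ is the smallest $\I_{k,l}$
containing $X$.
\end{pf}

\subsection{Simple modules and prime ideals}

Theorem \ref{main} and Lemma \ref{simple} determine the ideal of each simple module.

\begin{corollary}
A simple module on which $h(u)$ acts by a rational function of degree $k$ generates
the ideal $\I_{k,k}$.
\end{corollary}

For the Lie superalgebra $gl(1|1)$, the ideal of a simple module records only whether
the module is typical. For its Yangian, the ideal records the degree of the rational
function, and nothing else about the highest weight.

Following \cite{NVY1}, a proper ideal $\mathcal P$ is {\em prime} if, for ideals $\I$
and $\mathcal J$, the inclusion $\I\otimes\mathcal J\subset\mathcal P$ forces $\I$ or
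$\mathcal J$ to lie in $\mathcal P$. It is {\em completely prime} if the same holds
for objects in place of ideals.

\begin{corollary}
The prime ideals of $\D$ are $0$ and the members of the two chains
\[
\I_{1,0}\supset\I_{2,0}\supset\cdots,\qquad \I_{0,1}\supset\I_{0,2}\supset\cdots .
\]
The completely prime ideals are $0$, $\I_{1,0}$ and $\I_{0,1}$. Every ideal is
generated by one module, and every ascending chain of ideals is stationary.
\end{corollary}

\begin{pf}
As $X$ is a summand of $X\otimes X^*\otimes X$, the ideal generated by
$\I\otimes\mathcal J$ is $\I\cap\mathcal J$. The list of primes now follows from
\[
\I_{k,l}\cap\I_{k',l'}=\I_{\max(k,k'),\,\max(l,l')}.
\]
The elements $0$, $e[1]$ and $f[1]$ are primitive. By the K\"unneth formula, the
ideals $0$, $\I_{1,0}$ and $\I_{0,1}$ are completely prime.

Let $k\ge2$, and take distinct points $b_1,\dots,b_k$. On
$S(z-b_1,1)\otimes\dots\otimes S(z-b_k,1)$ the element $e[x]$ acts as
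$\sum_ix(b_i)\epsilon_i$, where $\epsilon_i$ is $e[1]$ on the $i$-th factor. So this
product lies in $\I_{k,0}$, although no factor does. Hence $\I_{k,0}$ is not
completely prime, and likewise $\I_{0,k}$ is not.

The last sentence is immediate from Theorem \ref{main}.
\end{pf}

In particular, the two Duflo--Serganova functors of $gl(1|1)$ account for all the
nonzero completely prime ideals, but for only two of the infinitely many primes.

\section{Ideals in Higher Rank}

Theorem \ref{ideals} gives two families of ideals for $Y(gl(m|n))$. For $k\ge0$ put
\[
\N_k=\N\bigl(0,\ \{x\ \mbox{monic}\mid\deg x<k\}\bigr).
\]
If $m,n\ge2$, then for a subset $B\subset\C/\Z$ put
\[
\N^B=\N\bigl(E_{1,m+n},\ \{z-a\mid a+\Z\in B\}\bigr).
\]

\begin{theorem}\label{higher}
1) For all $m,n\ge1$, the ideals $\N_0\supset\N_1\supset\cdots$ are pairwise distinct,
and their intersection is zero.\\
2) For $m,n\ge2$ we have $\N^B\subset\N^{B'}$ if and only if $B\supset B'$. In
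particular there are uncountably many ideals, and the ascending chain condition
fails.
\end{theorem}

\begin{pf}
1) If $g$ is admissible for $X$, then $H_{e[g]}(X)$ is the ordinary cohomology of
$X$. So the intersection is zero.

Fix $\beta\notin\Z$, and let $W$ be the simple $gl(m|n)$-module of highest weight
$\lambda=(\beta,\dots,\beta\,|\,0,\dots,0)$. Put $Z=W(0)^{\otimes k}$. By Lemma
\ref{type}, each eigenvalue of $h(u)$ on $Z$ has the type of $u^k/(u+\beta)^k$. Its
denominator therefore has degree at least $k$. Lemma \ref{simple} gives $Z\in\N_k$.

Let $\alpha$ be the odd simple root, and let $W'$ be the sum of the weight spaces of
$W$ with weights in $\lambda+\Z\alpha$. It is spanned by a highest vector $v$ and by
$E_{m+1,m}v$. On it $h(u)=u/(u+\beta)$ and $e(u)=e[1]/(u+\beta)$.

Because $\alpha$ is simple, the weight spaces of $Z$ with weights in
$k\lambda+\Z\alpha$ add up to $W'^{\otimes k}$. This is a direct summand of $Z$ over
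$Y_1$. On it $Y_1$ acts through its own coproduct, since each remaining term would
take some factor out of $W'$ while keeping the total weight in $k\lambda+\Z\alpha$.
By (\ref{cop}), $(u+\beta)^ke(u)$ acts on $W'^{\otimes k}$ as a polynomial. So
$e[(z+\beta)^k]$ vanishes there, and $Z\notin\N_{k+1}$.

2) Put $E=E_{1,m+n}$. Let $W$ now be obtained from the vector representation $V$ by
the Schur functor of the rectangle with $m-1$ rows and $n-1$ columns. On
$gl(m|n)$-modules, $H_E$ and $H_{E+e[1]}$ are symmetric tensor functors \cite{DS}, so
they commute with Schur functors. They send $V$ to $\C^{m-1|n-1}$ and $\C^{m-2|n-2}$
respectively. The Schur functor of a partition $\mu$ is nonzero on $\C^{p|q}$ exactly
when $\mu_{p+1}\le q$ \cite{BR}. Hence
\[
H_E(W)\ne0,\qquad H_{E+e[1]}(W)=0.
\]

Let $W_j$, $j\in\Z$, be the eigenspaces of $E_{mm}$. They are preserved by $E$. By
(\ref{eval}), on $W(c)$ the element $e[z-a]$ maps $W_j$ to $W_{j+1}$ by
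$(c-a-j-1)\,e[1]$.

If $c-a\notin\Z$, all these scalars are nonzero. Rescaling the spaces $W_j$ then
conjugates $E+e[z-a]$ into $E+e[1]$, so it is acyclic.

On the other hand, let $j$ be least with $H_E(W_j)\ne0$, and take $a=c-j-1$. Then
$\bigoplus_{i\le j}W_i$ is a direct summand for the differential $E+e[z-a]$. When we
filter it by $E_{mm}$, exactly one graded piece has nonzero homology. So
$H_{E+e[z-a]}(W(c))\ne0$.

We have shown that $W(c)\in\N^B$ if and only if $c+\Z\notin B$. The assertion follows.
\end{pf}

The modules $W(c)$ in part 2) all have the same restriction to $gl(m|n)$. No support
theory that factors through this restriction can therefore classify the ideals. Part
2) also shows that finitely many integers cannot suffice when $m,n\ge2$. We do not
know whether two integers suffice for $Y(gl(m|1))$ with $m\ge2$.

\end{document}
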